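\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\Sz}{{\operatorname{Sz}}}
\newcommand{\ini}{{\operatorname{in}}}
\newcommand{\one}{{\mathbf{1}}}
\let\vhi=\varphi
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title{$S$-characters without zeros of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Serre, Breuer, Joswig and Malle found by computer that
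$\fA_8$ has a non-trivial $S$-character with no zero of prime power order. We
prove that the same holds for every $\fA_n$ with $n\ge10^5$. More generally,
for any divisor-closed set of integers of density zero, all large alternating
groups have an ordinary $S$-character that is non-zero exactly on the elements
whose order lies in that set. In particular, all zeros can be made to involve
arbitrarily many primes. We also show that every example gives rise to one for
a non-abelian composition factor. So there are no solvable examples, and
$\fA_8$ is the example of least order.
\end{abstract}

\keywords{$S$-characters, zeros of characters, alternating groups, lattice points}
\subjclass[2010]{20C15, 20C30, 05E05, 11P21}

\maketitle

\section{Introduction}   \label{sec:intro}

Let $G$ be a finite group. Following Zhmud' \cite{Zh}, a virtual character
$\psi$ of $G$ is called an \emph{$S$-character} if
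\begin{enumerate}
\item $[\psi,1_G]=1$, and
\item $\psi(g)$ is real and non-negative for every $g\in G$.
\end{enumerate}
It is \emph{ordinary} if it is a character. Zhmud' proved that $1_G$ is the only
$S$-character without zeros \cite[Thm~1]{Zh}.

The standard examples are the transitive permutation characters and the products
$\chi\overline\chi$ with $\chi\in\Irr(G)$. When non-trivial, these have a zero
of prime power order, by theorems of Fein, Kantor and Schacher \cite{FKS} and of
Malle, Navarro and Olsson \cite{MNO}. (The identity counts as an element of
prime power order.) Serre \cite{Se} asked whether all non-trivial $S$-characters
have such a zero.

Breuer, Joswig and Malle \cite{BJM} showed by a computer search that the answer
is negative. Their main theorem states that $\fA_8$ has an ordinary
counterexample, and that no other group with at most 14 conjugacy classes has
one. They give a finite list of further examples, including $\fA_9$, $\fA_{10}$
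and $\fA_{11}$. They also prove that solvable groups have no ordinary examples,
and ask whether they can have virtual ones. We know of no later progress on
these problems.

Our first result extends the example of $\fA_8$ to all large degrees. It also
shows that the answer to Serre's question stays negative if prime powers are
replaced by integers with any bounded number of prime divisors. We write $o(g)$
for the order of $g$, and $\omega(m)$ for the number of distinct primes
dividing~$m$.

\begin{thm}   \label{thm:alt}
  \begin{enumerate}[\rm(a)]
  \item For every $n\ge10^5$, the group $\fA_n$ has an ordinary $S$-character
    whose zeros are exactly the elements not of prime power order.
  \item There is a constant $K$ such that for all sufficiently large $n$ and
    all $k$ with
    $$1\le k\le\log\log n-K\sqrt{\log\log n},$$
    the group $\fA_n$ has a non-trivial ordinary $S$-character whose zeros are
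    exactly the elements $g$ with $\omega(o(g))>k$.
  \end{enumerate}
\end{thm}

The characters we construct are close to the regular character. For such
characters we can say precisely which sets of element orders can be kept free of
zeros.

\begin{thm}   \label{thm:density}
  Let $\Omega$ be a non-empty set of positive integers, closed under taking
  divisors. The following are equivalent.
  \begin{enumerate}[\rm(i)]
  \item $\Omega$ has natural density zero.
  \item For all large $n$ there is an ordinary $S$-character $\psi_n$ of $\fA_n$
    that is non-zero exactly on the elements $g$ with $o(g)\in\Omega$, and
    $\psi_n(1)/|\fA_n|\to1$ as $n\to\infty$.
  \end{enumerate}
\end{thm}

In the opposite direction, every example comes with one for a simple group.

\begin{thm}   \label{thm:red}
  Let $k\ge1$. If $G$ has a non-trivial $S$-character that is non-zero on all
  elements $g$ with $\omega(o(g))\le k$, then so does some non-abelian
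  composition factor of $G$. In particular, every non-trivial $S$-character of a
  solvable group, ordinary or not, has a zero of prime power order.
\end{thm}

The proofs of these theorems need neither a computer nor the classification of
finite simple groups. Combining Theorem~\ref{thm:red} with the computations in
\cite{BJM}, we find that $\fA_8$ is the unique example of least order among all
finite groups (Corollary~\ref{cor:A8}). Theorem~\ref{thm:red} and
Examples~\ref{exmp:irr} and~\ref{exmp:wr} answer the three questions in
\cite[\S5]{BJM}. We do not settle the case of $\fA_n$ with $12\le n<10^5$.
\medskip

Section~\ref{sec:lattice} constructs $S$-characters of alternating groups by
rounding a real class function to a lattice point. Section~\ref{sec:ext} treats
normal subgroups and contains the proof of Theorem~\ref{thm:red}. In
Section~\ref{sec:res} we deduce Theorems~\ref{thm:alt} and~\ref{thm:density} and
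give the examples.

\section{Characters of alternating groups as lattice points}
\label{sec:lattice}

As in \cite{BJM}, we regard $S$-characters as lattice points in a simplex.
Instead of enumerating them, we find a sublattice that has a very small
fundamental domain. We stay near the vertex given by the regular character
$\rho_G$, where ordinarity is automatic.

\begin{lem}   \label{lem:ord}
  An $S$-character $\psi$ of $G$ with $\psi(1)\ge|G|/2$ is ordinary.
\end{lem}

\begin{proof}
We have $\sum_{g\ne1}\psi(g)=|G|-\psi(1)$. So for $\chi\in\Irr(G)$ the integer
$|G|\,[\psi,\chi]$ is at least $\chi(1)(2\psi(1)-|G|)\ge0$.
\end{proof}

\subsection{Cycle index polynomials}
We work with real polynomials in variables $x_2,x_3,\dots$, where $\deg x_j=j$.
If a permutation $g$ has $m_j(g)$ cycles of length $j$, put
$x^g=\prod_{j\ge2}x_j^{m_j(g)}$. This identifies the cycle types in $\fS_n$ with
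the monomials of degree at most $n$, so we may speak of the order and the parity
of a monomial. For a class function $\vhi$ of $H=\fS_n$ or $H=\fA_n$ let
$$Z(\vhi)=\frac1{|H|}\sum_{g\in H}\vhi(g)\,x^g .$$
Write $f(\one)$ for the value of a polynomial $f$ at $x_2=x_3=\dots=1$. Thus
$Z(\vhi)(\one)=[\vhi,1_H]$.

Let $\Lambda_n$ be the additive group of all $Z(\eta)$, with $\eta$ a virtual
character of~$\fS_n$. For $\fS_n$ the map $Z$ is the Frobenius characteristic
\cite[I.7]{Mac}, with the first power sum set equal to~$1$. Hence
$\Lambda_a\Lambda_b\subseteq\Lambda_{a+b}$ and
$\Lambda_a\subseteq\Lambda_{a+1}$, and the polynomials $h_m=Z(1_{\fS_m})$ satisfy
\begin{equation}   \label{eq:H}
  \sum_{m\ge0}h_mt^m=\exp\Bigl(t+\sum_{j\ge2}x_jt^j/j\Bigr).
\end{equation}
Let $f\mapsto f^*$ be the substitution $x_j\mapsto(-1)^{j-1}x_j$, which
corresponds to multiplication by the sign character. For $n\ge2$ and a virtual
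character $\eta$ of~$\fS_n$ we have
\begin{equation}   \label{eq:res}
  Z(\eta|_{\fA_n})=Z(\eta)+Z(\eta)^* .
\end{equation}

We will also expand polynomials in the variables $y_j=x_j-1$. Give $y_j$ the
\emph{weight} $1+1/j$, and for $f\ne0$ let $\ini(f)$ be the sum of the terms of
least weight in this expansion. Then $\ini(ff')=\ini(f)\,\ini(f')$. Note that
$y_j$ is lighter than $y_d$ for $d<j$, and lighter than any product of two or
more variables.

A \emph{block} is one of the monomials $x_2^2,x_3,x_4,x_5,\dots$. For a block $z$
put $\eps(z)=1$ if $z$ is odd (that is, $z=x_j$ with $j$ even), and $\eps(z)=0$
otherwise. Put $\bar z=y_j/j$ if $z=x_j$, and $\bar z=y_2/2$ if $z=x_2^2$.

\begin{lem}   \label{lem:witt}
  For each block $z$ there is $u_z\in\Lambda_{\deg z}$, involving only variables
  $x_d$ with $d$ dividing the order of $z$, such that $\ini(u_z)=\bar z$ and
  $\ini(u_z^*)=(-1)^{\eps(z)}\bar z$.
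\end{lem}

\begin{proof}
We use the symmetric functions attached to Witt vectors, see \cite{Re}. Define
$q_1,q_2,\dots$ by writing the series \eqref{eq:H} as
$\prod_{j\ge1}(1-q_jt^j)^{-1}$. Comparing coefficients shows inductively that
$q_j\in\Lambda_j$. Taking logarithms gives $q_1=1$ and
\begin{equation}   \label{eq:ghost}
  x_j=\sum_{d\mid j}d\,q_d^{\,j/d}\qquad(j\ge2).
\end{equation}
So for $j\ge2$ we have $q_j(\one)=0$, and $q_j-x_j/j$ is a polynomial in the
$x_d$ with $d\mid j$ and $1<d<j$. In particular $q_2=(x_2-1)/2$ and
$q_2^*(\one)=-1$.

For $z=x_2^2$ take $u_z=q_2(q_2+1)=(x_2^2-1)/4$. For $z=x_j$ take
$u_z=q_j+q_j^*(\one)\,q_2$. Here $q_j^*(\one)$ is an integer, and it is zero for
odd $j$, since then $q_j^*=q_j$. Both $u_z$ and $u_z^*$ vanish at $\one$. Up to
polynomials in the $x_d$ with $d<j$, they equal $x_j/j$ and $(-1)^{j-1}x_j/j$
respectively. By the choice of weights, their initial forms are as claimed.
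\end{proof}

\subsection{Rounding to lattice points}
For the rest of this section let $n\ge4$ and $G=\fA_n$, and let $\Omega$ be a
non-empty set of positive integers closed under taking divisors. Let $M$ be the
set of monomials $x^g$ with $1\ne g\in G$ and $o(g)\in\Omega$.

Each $\mu\in M$ factorises, uniquely up to order, as
$$\mu=x_2^{\eps}z_1\cdots z_\ell\qquad
  \text{with $\eps\in\{0,1\}$, $\ell\ge1$ and blocks $z_1,\dots,z_\ell$}.$$
Since $\mu$ is even, we have $\eps\equiv\sum_i\eps(z_i)\pmod2$. So $\mu$ is
determined by its blocks. Put $s_i=\deg z_i$. A \emph{stretching} of $\mu$ is a
tuple of positive integers $N_1,\dots,N_\ell$ such that
$$2\eps+\sum_iN_is_i\le n,\qquad\text{and $N_i$ is odd whenever $z_i$ is odd}.$$
For instance, $(1,\dots,1)$ is a stretching. The \emph{cost} of $\mu$ is
$$c(\mu)=\min\ \prod_{i=1}^\ell\frac2{N_is_i},$$
the minimum being taken over all stretchings.

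\begin{prop}   \label{prop:round}
  Suppose that $\sum_{\mu\in M}c(\mu)<\sigma\le1/2$. Then $G$ has a
  rational-valued ordinary $S$-character $\psi$ with $\psi(1)\ge(1-\sigma)|G|$
  that is non-zero exactly on the elements whose order lies in $\Omega$.
\end{prop}

\begin{proof}
Let $V$ be the real vector space with basis $\{\nu-1\mid\nu\in M\}$. It consists
of the polynomials that are supported on $M\cup\{1\}$ and vanish at $\one$. For
each $\mu\in M$ choose a stretching that realises $c(\mu)$, and put
$$f_\mu=x_2^\eps\prod_{i=1}^\ell u_{z_i},\qquad e_\mu=f_\mu+f_\mu^*,\qquad
  d_\mu=2x_2^\eps\prod_{i=1}^\ell\frac{z_i^{N_i}-x_2^{\eps(z_i)}}{N_is_i}.$$
Note that $f_\mu\in\Lambda_n$, as $x_2=2q_2+1\in\Lambda_2$. Every monomial
occurring in $e_\mu$ or $d_\mu$ is even, has degree at most $n$, and has order
dividing that of $\mu$. Both polynomials vanish at $\one$, so both lie in $V$.
The absolute values of the coefficients of $d_\mu$ add up to at most $2c(\mu)$.

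Lemma~\ref{lem:witt} and the congruence $\eps\equiv\sum_i\eps(z_i)$ give
$\ini(f_\mu)=\ini(f_\mu^*)=\prod_i\bar z_i$. The $i$th factor of $d_\mu$ has
initial form $\bar z_i$. Therefore
$$\ini(e_\mu)=\ini(d_\mu)=2\,\bar z_1\cdots\bar z_\ell .$$
For distinct $\mu$ these are non-zero multiples of distinct monomials in
the~$y_j$, so they cannot cancel in a linear combination. As $\dim V=|M|$, the
$e_\mu$ form a basis of~$V$. Moreover $d_\mu-e_\mu$ is a linear combination of
those $e_\nu$ whose initial form is strictly heavier than that of~$e_\mu$. Thus,
if $M$ is ordered by weight, the $d_\mu$ arise from the $e_\mu$ by a
unitriangular matrix.

Given $v\in V$, we can now choose $t_\mu\in[-\frac12,\frac12]$ one after the
other, in this order, so that
$$f:=v+\sum_{\mu\in M}t_\mu d_\mu\ \in\ \sum_{\mu\in M}\ZZ e_\mu .$$
(This is the successive rounding familiar from the nearest plane algorithm
\cite{Ba}.) Let $d_{\mu,\nu}$ be the coefficient of the monomial $\nu$ in
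$d_\mu$. For a small $\gamma>0$ we take
$$v=\sum_{\nu\in M}\Bigl(\gamma+\frac12\sum_{\mu\in M}|d_{\mu,\nu}|\Bigr)(\nu-1).$$
Then every $\nu\in M$ has coefficient at least $\gamma$ in $f$. Let $m$ be the
sum of these coefficients. Since $\sum_{\nu\in M}d_{\mu,\nu}=-d_{\mu,1}$, we get
$$m\le\gamma|M|+\frac12\sum_{\mu\in M}\Bigl(|d_{\mu,1}|+
  \sum_{\nu\in M}|d_{\mu,\nu}|\Bigr)\le\gamma|M|+\sum_{\mu\in M}c(\mu),$$
which is less than $\sigma$ if $\gamma$ is small enough.

By \eqref{eq:res} we have $f=Z(\theta)$, where $\theta$ is the restriction to $G$
of a virtual character of $\fS_n$. So $\theta$ is rational-valued and depends
only on the cycle type. It is positive on the types in $M$ and zero on all other
non-identity elements. Furthermore $\theta(1)=-m|G|$ and
$[\theta,1_G]=f(\one)=0$. Hence $\psi=\rho_G+\theta$ is an $S$-character with the
required zeros and degree. It is ordinary by Lemma~\ref{lem:ord}.
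\end{proof}

\subsection{Estimating the cost}
We first treat an arbitrary sparse set $\Omega$.

\begin{prop}   \label{prop:sparse}
  There is an absolute constant $C$ with the following property. If
  $0<\delta\le1/64$ and $|\Omega\cap[1,X]|\le\delta X$ for all real $X$ with
  $n^\delta\le X\le n$, then $\sum_{\mu\in M}c(\mu)\le C\sqrt\delta$.
\end{prop}

\begin{proof}
Let $B$ be the set of blocks occurring in members of $M$, and let $A(X)$ be the
number of those of degree at most $X$. Distinct blocks have distinct orders, so
$A(X)\le|\Omega\cap[1,\min(X,n)]|$. For $0<T\le n$ put
$\beta_T(z)=2/\max(\deg z,T)$, which is at most $2/3$. Then
\begin{equation}   \label{eq:beta}
  \sum_{z\in B}\beta_T(z)=2\int_T^\infty\frac{A(X)}{X^2}\,dX
  \le8\delta\log(en/T).
\end{equation}
Indeed, for $T\ge n^\delta$ the hypothesis gives the bound $2\delta\log(en/T)$.
For $T<n^\delta$ we use $A(X)\le X$ on $[1,n^\delta]$ to obtain the bound
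$4\delta\log n+2\delta$, and here $\log n\le2\log(n/T)$.

Let $W_r(T)$ be the sum of $\beta_T(z_1)\cdots\beta_T(z_r)$ over all multisets of
$r$ blocks from~$B$. Since $-\log(1-t)\le3t$ for $0\le t\le8/9$, the inequality
\eqref{eq:beta} yields
\begin{equation}   \label{eq:W}
  W_r(T)\le(3/4)^r\prod_{z\in B}\bigl(1-\tfrac43\beta_T(z)\bigr)^{-1}
  \le(3/4)^r(en/T)^{1/2}.
\end{equation}

Now let $\mu\in M$ have $\ell$ blocks, with $z_1$ of largest degree. Put
$s=\sum_is_i$ and $R=n+1-s$, so that $1\le R\le n$. We claim that some stretching
has $N_is_i\ge R/(8\ell)$ for all $i$. If $R\le3$, take $N_i=1$. Otherwise put
$L=n-2-s\ge R/4$, and let $N_i$ be the largest odd integer with
$N_is_i\le s_i+L/\ell$. This is a stretching, and
$N_is_i\ge\max(s_i,\,L/\ell-s_i)\ge L/(2\ell)$, which proves the claim. Since
$\max(s_1,R/(8\ell))\ge\max(s,R/8)/\ell\ge n/(9\ell)$, it follows that
$$c(\mu)\le\frac{18\ell}n\prod_{i=2}^\ell\beta_{R/(8\ell)}(z_i).$$

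Fix $\ell$. At most two blocks have any given degree, so $R$ and
$z_2,\dots,z_\ell$ leave at most two choices for $z_1$. By \eqref{eq:W}, the
$\mu$ with $R\le\delta n$ therefore have total cost at most
$$\sum_{1\le R\le\delta n}\frac{36\ell}n\,W_{\ell-1}\Bigl(\frac R{8\ell}\Bigr)
  \le72\,\ell\,(3/4)^{\ell-1}(8e\ell\delta)^{1/2}.$$
For the $\mu$ with $R>\delta n$ we use instead that there are at most
$|B|\le\delta n$ choices for $z_1$. Their total cost is at most
$$18\,\ell\,\delta\,W_{\ell-1}\Bigl(\frac{\delta n}{8\ell}\Bigr)
  \le18\,\ell\,(3/4)^{\ell-1}(8e\ell\delta)^{1/2}.$$
Summing over $\ell\ge1$ completes the proof.
\end{proof}

For prime powers a direct count gives an explicit range.

\begin{prop}   \label{prop:pp}
  If $\Omega$ is the set of prime powers and $n\ge10^5$, then
  $\sum_{\mu\in M}c(\mu)<0.48$.
\end{prop}

\begin{proof}
Let $\mu\in M$ have $p$-power order, with $z_1$ a block of largest degree. Put
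$L=n-\deg\mu$, so that $s_1+L\ge(n-2\eps)/\ell$. Take $N_2=\dots=N_\ell=1$. Let
$N_1$ be the largest integer, or for $p=2$ the largest odd integer, with
$N_1s_1\le s_1+L$. Then $N_1s_1\ge n/(2\ell)$ for odd $p$, and
$N_1s_1\ge(n-2)/(3\ell)$ for $p=2$.

There are at most $\lfloor\log_pn\rfloor$ choices for $z_1$. So the total cost of
the types of $p$-power order is at most
$$\frac4n\lfloor\log_pn\rfloor\,E_p\quad(p\text{ odd}),\qquad
  \frac6{n-2}\lfloor\log_2n\rfloor\,E_2\quad(p=2).$$
Here $E_p$ is the sum of $(r+1)\beta(z_1)\cdots\beta(z_r)$ over all multisets of
$r\ge0$ blocks of $p$-power order, where $\beta(z)=2/\deg z$. Differentiating
$t\prod_z(1-\beta(z)t)^{-1}$ at $t=1$ shows that
$$E_p=\prod_z\frac1{1-\beta(z)}\cdot
  \Bigl(1+\sum_z\frac{\beta(z)}{1-\beta(z)}\Bigr).$$
For $p=2$ the numbers $\beta(z)$ are $\frac12,\frac12,\frac14,\frac18,\dots$,
whence $E_2\le8\cdot\frac{11}3<30$. For $p=3$ they are $\frac23,\frac29,\dots$,
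whence $E_3\le\frac92\cdot\frac{24}7<16$. For $p\ge5$ their sum is
$b=2/(p-1)\le\frac12$, whence $E_p\le(1-b)^{-2}\le1+12/(p-1)$.

At most $\pi(n)+\sqrt n+n^{1/3}\log_5n$ integers in $[2,n]$ are powers of a prime
$p\ge5$, and $\sum_{5\le p\le n}1/(p-1)\le\frac12\log n$. Altogether,
$\sum_{\mu\in M}c(\mu)$ is at most
$$\frac{4\pi(n)}n+\frac{180\log_2n}{n-2}+\frac{64\log_3n}n
  +\frac4n\bigl(\sqrt n+n^{1/3}\log_5n+6\log_5n\,\log n\bigr).$$
Now insert the bound $\pi(n)<\frac n{\log n}\bigl(1+\frac3{2\log n}\bigr)$ of
Rosser and Schoenfeld \cite[Thm~1]{RS}. The four resulting terms are decreasing
for $n\ge10^5$, and at $n=10^5$ they are less than $0.393$, $0.030$, $0.007$ and
$0.046$ respectively.
\end{proof}

\section{Characters of group extensions}   \label{sec:ext}

Let $G$ be any finite group, $N\unlhd G$ and $F=G/N$. The \emph{projection} of a
virtual character $\psi$ of $G$ to $F$ is given by
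$$\psi^F(gN)=\frac1{|N|}\sum_{x\in gN}\psi(x).$$
It is obtained by discarding the constituents that do not have $N$ in their
kernel. So if $\psi$ is an $S$-character, then so is $\psi^F$. This observation,
and the idea of using it inductively together with restriction to $N$, are taken
from \cite[\S3]{BJM}. There the argument ends by noting that an ordinary
$S$-character of degree one is trivial. The next lemma replaces that step and
applies to virtual characters as well.

\begin{lem}   \label{lem:ext}
  Let $\psi\ne1_G$ be an $S$-character of $G$ with $\psi^F=1_F$. Then $\psi|_N$
  is a non-trivial $S$-character of $N$.
\end{lem}

\begin{proof}
The mean of $\psi$ on every coset of $N$ is $1$. Hence $\psi|_H$ is an
$S$-character whenever $N\le H\le G$. Choose such an $H$ minimal with
$\psi|_H\ne1_H$, and suppose that $H\ne N$. By the theorem of Zhmud' there is
$g\in H$ with $\psi(g)=0$, and minimality forces $H=\langle N,g\rangle$.

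Let $p$ be a prime dividing $|H:N|$. Then $\langle N,g^p\rangle<H$, so
$\psi(g^p)=1$. But every virtual character satisfies
$\psi(g^p)\equiv\psi(g)^p$ modulo $p$ in the ring of algebraic integers. This
gives $1\equiv0\pmod p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $\psi$ be the given $S$-character. We use induction on~$|G|$. If $G$ is
simple, then it is not of prime order, since $\psi$ has a zero, and we are done.

Otherwise let $1<N<G$ be normal and $F=G/N$. Given $g\in G$, let $\pi$ be the set
of primes dividing $o(gN)$. The $\pi$-part of $g$ lies in $gN$. As $\psi$ is
non-negative, it follows that $\psi^F(gN)>0$ whenever $|\pi|\le k$. So if
$\psi^F\ne1_F$, the inductive hypothesis applies to $F$. If $\psi^F=1_F$, it
applies to $N$ by Lemma~\ref{lem:ext}.
\end{proof}

The solvable case in turn excludes some infinite families of simple groups.

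\begin{prop}   \label{prop:part}
  Suppose that $G$ has solvable subgroups $H_1,\dots,H_r$ such that each
  non-identity element lies in exactly one of them. Then every non-trivial
  $S$-character of $G$ has a zero of prime power order. This applies to
  $\PSL_2(q)$ and to the Suzuki groups $\Sz(q)$.
\end{prop}

\begin{proof}
Let $\psi$ be an $S$-character with no zero of prime power order, and let
$H=H_i$. Subtract from $\psi|_H$ an integral multiple of $\rho_H$ so that the
result $\vhi$ has $1\le\vhi(1)\le|H|$. Then $[\vhi,1_H]$ is a positive integer.
If it equals $1$, then $\vhi=1_H$ by Theorem~\ref{thm:red}. Otherwise
$\sum_{1\ne h\in H}\psi(h)\ge2|H|-\vhi(1)\ge|H|$. So this sum is always at least
$|H|-1$, with equality only if $\psi=1$ on $H\setminus\{1\}$. Since $\psi(1)\ge1$
and $\sum_{g\in G}\psi(g)=|G|$, equality holds throughout, and $\psi=1_G$.

The groups $\PSL_2(q)$ and $\Sz(q)$ are partitioned by their Sylow subgroups for
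the defining prime together with cyclic subgroups, see \cite[II.8.5]{Hu} and
\cite[XI.3.10]{HB}.
\end{proof}

\begin{cor}   \label{cor:A8}
  The only group of order at most $20160$ that has a non-trivial $S$-character
  with no zero of prime power order is $\fA_8$.
\end{cor}

\begin{proof}
Apart from $\fA_8$ and groups $\PSL_2(q)$, the non-abelian simple groups of order
at most $20160=|\fA_8|$ are $\fA_7$, $\PSL_3(3)$, $\PSU_3(3)$, $M_{11}$ and
$\PSL_3(4)$, see \cite{Atl}. Each of these five groups has at most 14 conjugacy
classes. By \cite[Thm~1 and \S4]{BJM}, the group $\fA_8$ has an $S$-character as
stated, and no other group with at most 14 classes has one. Now apply
Proposition~\ref{prop:part} and Theorem~\ref{thm:red}.
\end{proof}

\section{Results}   \label{sec:res}

We return to alternating groups, beginning with two limitations on their
$S$-characters.

\begin{prop}   \label{prop:limit}
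  Let $\psi$ be an $S$-character of $G=\fA_n$, where $n\ge3$.
  \begin{enumerate}[\rm(a)]
  \item If $\psi$ is non-zero on all elements whose order lies in a set $\Omega$,
    then
    $$\frac{\psi(1)}{|G|}\le1-\frac{|\Omega\cap[2,n-2]|}n .$$
  \item If $\psi$ is ordinary and non-trivial, then it has a zero of order at
    most $n$.
  \end{enumerate}
\end{prop}

\begin{proof}
The class function $jm_j$ of $\fS_n$ is a virtual character, because
$Z(jm_j)=x_jh_{n-j}$ by \eqref{eq:H} and $x_j\in\Lambda_j$ by \eqref{eq:ghost}.
(Here $x_1=1$.) So the numbers $a_j=[\psi,(jm_j)|_G]$ are non-negative integers,
and $a_1+\dots+a_n=n$. For $2\le j\le n-2$ the group $G$ contains an element of
order $j$ that has a cycle of length $j$, namely a $j$-cycle, multiplied by a
disjoint transposition if $j$ is even. If $\psi$ is non-zero on it, then
$a_j\ge1$. Since $a_1\ge n\psi(1)/|G|$, this proves (a).

For (b) suppose that $\psi$ has no zero of order at most $n$. Then $a_j\ge1$ for
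all $j\le n-2$. If $j\in\{n-1,n\}$ is odd, then $a_j=\psi(g)+\psi(g')$, where $g$
and $g'$ represent the two classes of $j$-cycles in $G$. The positive algebraic
integer $\psi(g)\psi(g')$ is Galois invariant, so it is at least $1$, and thus
$a_j\ge2$. It follows that $a_1=1$. By Frobenius reciprocity this says that
$\psi|_{\fA_{n-1}}$ is an $S$-character. Repeating the argument until we reach
the trivial group $\fA_2$, we find $\psi(1)=1$. As $\psi$ is ordinary,
$\psi=1_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Part (a) follows from Propositions~\ref{prop:round} and~\ref{prop:pp}.

For (b) fix $\delta\in(0,1/64]$ with $C\sqrt\delta<1/2$, and let
$\Omega=\{m\mid\omega(m)\le k\}$. We use Tur\'an's inequality \cite{Tu},
$$\sum_{m\le X}(\omega(m)-\log\log X)^2=O(X\log\log X).$$
For $n^\delta\le X\le n$ we have $\log\log X\ge\log\log n-\log(1/\delta)$. So
$\log\log X-k\ge\frac K2\sqrt{\log\log n}$ once $n$ is large, and then
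$|\Omega\cap[1,X]|=O(X/K^2)$ with an absolute implied constant. For a suitable
$K$ this is at most $\delta X$. Propositions~\ref{prop:round}
and~\ref{prop:sparse} now give the required character. It is non-trivial because
its degree is at least $|\fA_n|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose that $\Omega$ has density zero. For each fixed $\delta$, the hypothesis of
Proposition~\ref{prop:sparse} holds for all large $n$. So
$\sum_{\mu\in M}c(\mu)\to0$ as $n\to\infty$, and Proposition~\ref{prop:round}
gives (ii). The converse follows from Proposition~\ref{prop:limit}(a).
\end{proof}

All examples found in \cite{BJM} are rational-valued. The first question in
\cite[\S5]{BJM} asks whether there are others. There are, even for simple groups.

\begin{exmp}   \label{exmp:irr}
Let $p\equiv1\pmod4$ be a large prime and $G=\fA_p$. By
Propositions~\ref{prop:round} and~\ref{prop:sparse} there is a rational-valued
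$S$-character $\psi$ with no zero of prime power order and with
$\psi(1)\ge\frac34|G|$. Let $\theta$ be the restriction to $G$ of the virtual
character of $\fS_p$ corresponding to $q_p=(x_p-1)/p$. It takes the value $1$ on
$p$-cycles, the value $-2|G|/p$ at the identity, and is zero elsewhere.

The character of $\fS_p$ labelled by the self-conjugate hook restricts to $G$ as
a sum $\chi^++\chi^-$ of two irreducible characters. The difference
$\chi^+-\chi^-$ equals $\pm\sqrt p$ on the two classes of $p$-cycles and is zero
elsewhere \cite[2.5.13]{JK}. Put
$$\psi'=\psi+\lceil\sqrt p\,\rceil\,\theta+\chi^+-\chi^- .$$
For large $p$ we have $\psi'(1)\ge|G|/2$. So $\psi'$ is an $S$-character with the
same zeros as $\psi$, it is ordinary by Lemma~\ref{lem:ord}, and its field of
values is $\QQ(\sqrt p)$.
\end{exmp}

The last question in \cite[\S5]{BJM} asks whether an example can project to the
trivial character of a non-trivial factor group $F=G/N$. By Lemma~\ref{lem:ext}
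and Theorem~\ref{thm:red} this never happens when $N$ is solvable. Without that
restriction every finite group $F$ occurs.

\begin{exmp}   \label{exmp:wr}
Let $U$ be a module affording the $S$-character $\psi_0$ of $\fA_8$ from
\cite{BJM}. Let $F\le\fS_r$, and let $\psi$ be the character of $G=\fA_8\wr F$ on
$U^{\otimes r}$. Then $\psi(g)=\prod_c\psi_0(g_c)$, where $c$ runs over the cycles
of the image of $g$ in $F$, and $g_c\in\fA_8$ is the corresponding cycle product.

As $g$ runs over a coset of the base group, the $g_c$ are independent and
uniformly distributed. So $\psi$ has mean $1$ on each such coset. Thus $\psi$ is a
non-trivial ordinary $S$-character with $\psi^F=1_F$. Since $o(g_c)$ divides
$o(g)$, it has no zero of prime power order.
\end{exmp}

\section{Concluding remarks}

By \cite{BJM} and Theorem~\ref{thm:alt}, the group $\fA_n$ gives a negative answer
to Serre's question for $8\le n\le11$ and for $n\ge10^5$, but not for $n\le7$. The
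bound $10^5$ comes from crude estimates. Sharper ones would lower it, but we
expect that the smallest remaining degrees need a separate treatment.

\begin{qst}
  Does $\fA_n$ have a non-trivial ordinary $S$-character with no zero of prime
  power order for every $n\ge8$?
\end{qst}

By Proposition~\ref{prop:limit}(a) and Tur\'an's inequality, the main term
$\log\log n$ in Theorem~\ref{thm:alt}(b) cannot be improved for characters of
degree at least $|\fA_n|/2$. For arbitrary ordinary $S$-characters we only have
the upper bound $k\le(1+o(1))\log n/\log\log n$ given by
Proposition~\ref{prop:limit}(b).

\begin{qst}
  What is the order of growth of the largest $k$ for which $\fA_n$ has a
  non-trivial ordinary $S$-character all of whose zeros $g$ satisfy
  $\omega(o(g))>k$?
\end{qst}

Theorem~\ref{thm:red} directs attention to simple groups. Both kinds of behaviour
occur infinitely often among them, by Theorem~\ref{thm:alt} and
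Proposition~\ref{prop:part}.

\begin{qst}
  Which simple groups of Lie type have a non-trivial $S$-character with no zero
  of prime power order?
\end{qst}

\begin{thebibliography}{99}

\bibitem{Ba}
{\sc L. Babai}, On Lov\'asz' lattice reduction and the nearest lattice point
  problem. \emph{Combinatorica \bf6} (1986), 1--13.

\bibitem{BJM}
{\sc T. Breuer, M. Joswig, G. Malle}, Zeros of $S$-characters.
  \emph{J. Comput. Algebra \bf13--14} (2025), 100031; arXiv:2408.16785.

\bibitem{Atl}
{\sc J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson},
  \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{FKS}
{\sc B. Fein, W. M. Kantor, M. Schacher}, Relative Brauer groups. II.
  \emph{J. reine angew. Math. \bf328} (1981), 39--57.

\bibitem{Hu}
{\sc B. Huppert}, \emph{Endliche Gruppen I}. Springer, Berlin, 1967.

\bibitem{HB}
{\sc B. Huppert, N. Blackburn}, \emph{Finite Groups III}. Springer, Berlin, 1982.

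\bibitem{JK}
{\sc G. James, A. Kerber}, \emph{The Representation Theory of the Symmetric
  Group}. Addison-Wesley, Reading, 1981.

\bibitem{Mac}
{\sc I. G. Macdonald}, \emph{Symmetric Functions and Hall Polynomials}. Second
  edition, Oxford University Press, Oxford, 1995.

\bibitem{MNO}
{\sc G. Malle, G. Navarro, J. B. Olsson}, Zeros of characters of finite groups.
  \emph{J. Group Theory \bf3} (2000), 353--368.

\bibitem{Re}
{\sc C. Reutenauer}, On symmetric functions related to Witt vectors and the free
  Lie algebra. \emph{Adv. Math. \bf110} (1995), 234--246.

\bibitem{RS}
{\sc J. B. Rosser, L. Schoenfeld}, Approximate formulas for some functions of
  prime numbers. \emph{Illinois J. Math. \bf6} (1962), 64--94.

\bibitem{Se}
{\sc J-P. Serre}, Z\'eros de caract\`eres. arXiv:2312.17551.

\bibitem{Tu}
{\sc P. Tur\'an}, On a theorem of Hardy and Ramanujan.
  \emph{J. London Math. Soc. \bf9} (1934), 274--276.

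\bibitem{Zh}
{\sc \'E. M. Zhmud'}, On a variety of nonnegative generalized characters of a
  finite group. \emph{Ukrainian Math. J. \bf47} (1995), 1526--1540.

\end{thebibliography}
\end{document}
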